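\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{}{\bfseries}{.}{ }{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{Par}[equation]{Paragraph}

\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\et}{{\operatorname{\acute et}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\newcommand{\Scons}{_{S\text{-}\mathrm{cons}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sh}{Sh}
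\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title{\textbf{\'Etale exodromy via subobjects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The \'etale exodromy theorem describes constructible sheaves on a stratified scheme as finite continuous representations of a profinite category. For sheaves of sets and a fixed stratification, van Dobben de Bruyn derived it from a Galois theory with finitely many fibre functors, whose main theorem he proved by pro-representability. We give a shorter proof of that theorem, with no pro-objects. Tychonoff's theorem shows directly that every subrepresentation of the fibres of an object comes from a subobject. It then suffices to apply this to graphs, orbits, and equivalence relations.
\end{abstract}

\section*{Introduction}
Suppose that a scheme $X$ is partitioned into finitely many connected locally closed subsets $X_s$ ($s \in S$), each equipped with a geometric point $\bar s$. Write $\Sh\Scons(X_\et)$ for the category of \'etale sheaves of sets that are finite locally constant on every $X_s$. The stalk functors $F_{\bar s} \colon \Sh\Scons(X_\et) \to \Fin$, with all natural transformations between them, form a category $\Pi_1^\et(X,S)$ whose Hom sets are profinite (see \ref{Par Hom}). We give a new proof of the following result of van Dobben de Bruyn \cite{vDdB24}.

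\begin{thm}\label{thm main}
Taking stalks defines an equivalence of categories
\[
\ev \colon \Sh\Scons(X_\et) \longrightarrow \Fun\cts\big(\Pi_1^\et(X,S),\Fin\big).
\]
\end{thm}

As in \cite{vDdB24}, this is a special case of a theorem about an arbitrary pretopos $\mathscr C$ with a finite, jointly conservative set of fibre functors, and it is this general theorem that we prove (Theorem~\ref{Thm main}). The versions for tame sheaves and for sheaves trivialised by prescribed covers follow as well (see \ref{Par variants}). In \cite{vDdB24} the scheme is qcqs and the strata are constructible; these assumptions are not needed to check the axioms.

\subsection*{Idea of the proof}
The fundamental group acts transitively on the fibre of a connected covering. We start from the analogue of this fact for two fibre functors $F$ and $G$ (Lemma~\ref{Lem transport}):
\begin{quote}
If every subobject of $A$ containing $a \in F(A)$ also contains $b \in G(A)$, then some natural transformation $F \to G$ sends $a$ to $b$.
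\end{quote}
A natural transformation is a solution to a system of equations whose unknowns range over finite sets, so it is enough to solve finitely many of the equations at a time. These define an object $P$ over $A$, and they have a tautological solution in $F(P)$. So the image of $P$ contains $a$, hence $b$, and any lift of $b$ to $G(P)$ is a solution.

Taking finite unions and intersections, we find that every subfunctor of $\ev(A)$ comes from a subobject of $A$ (Lemma~\ref{Lem sub}). We use this three times:
\begin{itemize}
\item for the \emph{graph} of a map $\ev(A) \to \ev(B)$, which shows that $\ev$ is full;
\item for the \emph{orbit} of an element, which lets us cover any continuous functor $M$ by some $\ev(B)$;
\item for the \emph{equivalence relation} defined by this cover, which puts $M$ in the essential image.
\end{itemize}

\subsection*{Comparison with earlier proofs}
\'Etale exodromy is due to Barwick, Glasman, and Haine \cite{BGH}, who prove it for sheaves of spaces using stratified $\infty$-topoi. Condensed proofs and generalisations have since been given by van Dobben de Bruyn \cite{vDdB26} and by Mair and Ye \cite{MairYe}. These go far beyond sheaves of sets. They pass through pro-\'etale sites and use all points at once, and \cite{vDdB26} refers back to \cite{vDdB24} for the case of a fixed stratification. With a single fibre functor and somewhat different axioms, the abstract theorem is due to Grothendieck for profinite groups \cite[Exp.~V, \S4]{SGA1} and to Uramoto for profinite monoids \cite{Uramoto}. Ye \cite{Ye} approaches the latter case through classifying topoi.

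The closest proof is that of \cite[Thm.~2.18]{vDdB24}, which takes place in the larger category of functors with values in profinite sets. It has the following steps:
\begin{itemize}
\item Maps from a cofiltered limit of such functors to a finite one are computed at a finite stage \cite[Lem.~1.4]{vDdB24}.
\item Pro-representability and an enriched Yoneda embedding express each representable functor as a limit of functors $\ev(A)$. A coinitiality argument extends this to finite sums of representables \cite[2.12, Lem.~2.15]{vDdB24}.
\item This gives local forms of essential surjectivity and fullness, and from these the statement about subfunctors \cite[Cor.~2.17]{vDdB24}.
\item Fullness follows by descent, and essential surjectivity by taking a quotient.
\end{itemize}
Our observation is that the statement about subfunctors can be proved first, directly from the definitions. The pro-objects, the profinite-valued functors and their limits, the coinitiality argument, and the descent of morphisms can then all be dropped. Of the first step we keep only the fact that a locally constant function on a compact subset of a product depends on finitely many coordinates. The main work in that step is to make a map at a finite stage natural. Our maps are defined on orbits, where naturality is automatic. The two short arguments for faithfulness and for the final quotient are the same as in \cite{vDdB24}.

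The ingredients have precedents in logic. Recognising an equivalence of pretopoi from conservativity, lifting of subobjects, and existence of covers is the method of Makkai and Reyes \cite[\S7.1]{MakkaiReyes}. Lemma~\ref{Lem transport} is a categorical form of the atomic compactness of finite structures \cite{Mycielski,Weglorz}. Lemma~\ref{Lem sub} is analogous to the theorem, going back to Krasner, that a relation on a finite structure is existentially positively definable if it is stable under endomorphisms. See \cite{BodirskyJunker} for the $\aleph_0$-categorical setting, and \cite{BodirskyPinsker} for a similar use of continuity to produce subquotients of finite products. None of these results is assumed below.

\section{Morphisms of fibre functors}
We first fix terminology, and then prove the existence statement for natural transformations on which the rest depends.

\begin{Par}\label{Par pretopos}
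A \emph{pretopos} is an essentially small category $\mathscr C$ with finite limits and disjoint universal finite coproducts, in which equivalence relations are effective and epimorphisms are universally effective. When indexing by objects of $\mathscr C$, we tacitly replace it by an equivalent small category. We use the standard fact that every morphism in a pretopos factors as an effective epimorphism followed by a monomorphism, its \emph{image} \cite[A1.3, A1.4]{Johnstone}. The \emph{union} of finitely many subobjects of $A$ is the image of their coproduct in $A$.

A \emph{fibre functor} is a functor $F$ from $\mathscr C$ to the category $\Fin$ of finite sets preserving finite limits, finite coproducts, and effective epimorphisms. It therefore preserves images, finite intersections, and finite unions. It also preserves the quotient by an equivalence relation $R \subseteq A \times A$, because $F(A) \to F(A/R)$ is a surjection with kernel pair $F(R)$. For a subobject $B \subseteq A$, we view $F(B)$ as a subset of $F(A)$.
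\end{Par}

\begin{Par}\label{Par Hom}
Let $F$ and $G$ be fibre functors. A natural transformation $\phi \colon F \to G$ is given by its values $y_{A,a} = \phi_A(a)$. Thus $\Hom(F,G)$ is the set of points $y$ of the product
\[
Y = \prod_{A \in \mathscr C}\ \prod_{a \in F(A)} G(A)
\]
that satisfy the naturality equations
\begin{equation}\label{Eq natural}
G(f)(y_{A,a}) = y_{A',F(f)(a)} \qquad \text{for all } f \colon A \to A' \text{ and } a \in F(A).
\end{equation}
The finite sets $G(A)$ carry the discrete topology, so $Y$ is compact by Tychonoff's theorem. Each equation involves at most two coordinates, hence defines a closed subset of $Y$. This makes $\Hom(F,G)$ a profinite set, with the same topology as in \cite[Ex.~1.1]{vDdB24}. Composition is continuous, since $(\psi\phi)_A$ depends only on $\psi_A$ and $\phi_A$.
\end{Par}

\begin{Lemma}\label{Lem transport}
Let $F$ and $G$ be fibre functors on a pretopos $\mathscr C$, let $A \in \mathscr C$, and let $a \in F(A)$ and $b \in G(A)$. Suppose that $b \in G(B)$ for every subobject $B \subseteq A$ with $a \in F(B)$. Then there is a natural transformation $\phi \colon F \to G$ with $\phi_A(a) = b$.
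\end{Lemma}

\begin{proof}
Take finitely many coordinates $y_0,\ldots,y_n$ of $Y$, indexed by distinct pairs $(A_k,a_k)$ with $(A_0,a_0) = (A,a)$, and a finite set $E$ of equations \eqref{Eq natural} among them. Each member of $E$ reads $G(f)(y_k) = y_l$ for a morphism $f \colon A_k \to A_l$ with $F(f)(a_k) = a_l$. Let
\[
P \subseteq A_0 \times \cdots \times A_n
\]
be the intersection of the equalisers of the corresponding pairs $(f \circ \pr_k, \pr_l)$. Since $F$ and $G$ preserve finite limits, $F(P)$ contains $(a_0,\ldots,a_n)$, and $G(P)$ is the set of solutions of $E$. The image $B$ of $\pr_0 \colon P \to A$ therefore has $a \in F(B)$, so $b \in G(B)$. As $G(P) \to G(B)$ is surjective, $E$ has a solution $(y_0,\ldots,y_n)$ with $y_0 = b$.

The case $E = \varnothing$ shows that no factor of $Y$ is empty, so each such solution extends to a point of $Y$. Hence the closed subsets of $Y$ defined by the equations \eqref{Eq natural} and by $y_{A,a} = b$ have the finite intersection property. By compactness they have a common point, which is the required $\phi$.
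\end{proof}

\section{Galois categories}
We now apply Lemma~\ref{Lem transport} to a finite set of fibre functors. The following definitions are those of \cite{vDdB24}.

\begin{Def}
A \emph{Galois category} is a pretopos $\mathscr C$ admitting a finite set of fibre functors that is \emph{jointly conservative}: a morphism is invertible as soon as each of them takes it to a bijection. Fix such a set. The \emph{fundamental category} $\Pi = \Pi_1(\mathscr C)$ has these functors as objects and all natural transformations as morphisms.

For a functor $M \colon \Pi \to \Fin$, an \emph{element} of $M$ is an element of the finite set $\coprod_{F \in \Pi} M(F)$. We abbreviate $M(\phi)(m)$ to $\phi m$. The functor $M$ is \emph{continuous} if the map
\[
\Hom(F,G) \to M(G), \qquad \phi \mapsto \phi m
\]
is locally constant for all $F,G \in \Pi$ and $m \in M(F)$. Continuous functors form a full subcategory $\Fun\cts(\Pi,\Fin)$ of $\Fun(\Pi,\Fin)$.
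\end{Def}

For $A \in \mathscr C$, let $\ev(A)$ be the functor $F \mapsto F(A)$ on $\Pi$. It is continuous, because the maps $\phi \mapsto \phi a$ are the coordinates of \ref{Par Hom}. The functor $\ev$ is conservative by hypothesis, and it takes each construction in \ref{Par pretopos} to the corresponding objectwise construction on functors.

\begin{Lemma}\label{Lem sub}
Let $\mathscr C$ be a Galois category and let $A \in \mathscr C$. Every subfunctor $N \subseteq \ev(A)$ equals $\ev(B)$ for some subobject $B \subseteq A$.
\end{Lemma}

\begin{proof}
Let $a$ and $b$ be elements of $\ev(A)$ with $a \in N$ and $b \notin N$. No morphism of $\Pi$ sends $a$ to $b$, so by Lemma~\ref{Lem transport} there is a subobject $B_{a,b} \subseteq A$ such that $\ev(B_{a,b})$ contains $a$ but not $b$. Since $\ev(A)$ has finitely many elements, we may form
\[
B = \bigcup_{a \in N}\ \bigcap_{b \notin N} B_{a,b},
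\]
where an empty intersection means $A$. Then $\ev(B)$ contains every $a \in N$ and no $b \notin N$.
\end{proof}

\begin{Thm}\label{Thm main}
For a Galois category $\mathscr C$ with fundamental category $\Pi$, the functor $\ev \colon \mathscr C \to \Fun\cts(\Pi,\Fin)$ is an equivalence.
\end{Thm}

\begin{proof}
\emph{Full faithfulness.} If $f,g \colon A \to B$ satisfy $\ev(f) = \ev(g)$, then their equaliser is all of $A$ by conservativity, so $f = g$. Given $\alpha \colon \ev(A) \to \ev(B)$, Lemma~\ref{Lem sub} shows that the graph of $\alpha$ is $\ev(\Gamma)$ for some $\Gamma \subseteq A \times B$. Let $p \colon \Gamma \to A$ and $q \colon \Gamma \to B$ be the projections. Then $p$ is invertible because $\ev(p)$ is, and $\alpha = \ev(qp^{-1})$.

\emph{Essential surjectivity.} Let $M$ be a continuous functor, let $F \in \Pi$, and let $m \in M(F)$. For each $G \in \Pi$, the compact space $\Hom(F,G)$ has a finite cover by open sets on which $\phi \mapsto \phi m$ is constant, each defined by prescribing finitely many coordinates. Let $(A_1,a_1),\ldots,(A_n,a_n)$ index all the coordinates that occur, for all of the finitely many $G$. Put $A = \prod_k A_k$ and $a = (a_1,\ldots,a_n) \in F(A)$. Since $\phi a = (\phi a_1,\ldots,\phi a_n)$, we have
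\[
\phi a = \psi a \ \Longrightarrow\ \phi m = \psi m \qquad \text{for all } G \in \Pi \text{ and } \phi,\psi \colon F \to G.
\]
The elements $\phi a$ form a subfunctor of $\ev(A)$, the orbit of $a$, which by Lemma~\ref{Lem sub} is $\ev(B_m)$ for some $B_m \subseteq A$. The rule $\phi a \mapsto \phi m$ is well defined and commutes with the action of $\Pi$. It is therefore a map $\ev(B_m) \to M$, and its image contains $m$.

Let $B = \coprod_m B_m$, where $m$ runs over the finitely many elements of $M$. We obtain a surjection $\pi \colon \ev(B) \to M$. By Lemma~\ref{Lem sub}, its kernel pair is $\ev(R)$ for some $R \subseteq B \times B$. By full faithfulness, a map $(f,g) \colon T \to B \times B$ factors through $R$ if and only if $\pi \circ \ev(f) = \pi \circ \ev(g)$. So $R$ is an equivalence relation, and
\[
\ev(B/R) \cong \ev(B)/\ev(R) \cong M. \qedhere
\]
\end{proof}

It remains to check that the theorem applies to sheaves. We use only that \'etale sheaves form a topos, that pullback, stalk, and constant sheaf functors preserve finite limits and colimits, and that isomorphisms are detected on geometric stalks \cite[Exp.~VII, VIII]{SGA4}.

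\begin{Ex}\label{Ex scheme}
Let $X = \coprod_{s \in S} X_s$ be as in the introduction, with the reduced scheme structure on each stratum. We show that $\mathscr C = \Sh\Scons(X_\et)$, with the functors $F_{\bar s}$, is a Galois category.

On a scheme $U$, a map between the constant sheaves on finite sets $V$ and $W$ is a locally constant function $U \to \Hom(V,W)$. Consequently, any finite diagram in $\mathscr C$ comes from a diagram of finite sets \'etale locally on each $X_s$. This has two consequences.

First, $\mathscr C$ is closed under finite limits and finite colimits in $\Sh(X_\et)$. In particular, its epimorphisms are epimorphisms of sheaves, as they are detected by cokernel pairs. So $\mathscr C$ inherits the exactness axioms of \ref{Par pretopos} from the topos $\Sh(X_\et)$, and the $F_{\bar s}$ are fibre functors. To see that $\mathscr C$ is essentially small, note that a sheaf $\mathscr F$ is determined by its restriction to the essentially small category of affine schemes $U$ \'etale over an affine open of $X$. For $\mathscr F \in \mathscr C$, the cardinality of $\mathscr F(U)$ is bounded in terms of $U$, since it embeds in a product of finite stalks indexed by the points of $U$.

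Second, for a morphism $f$ in $\mathscr C$, the set of points of $X_s$ at which $f$ is bijective on stalks is open and closed, because \'etale maps are open. If every $F_{\bar s}(f)$ is bijective, then connectedness of the strata shows that $f$ is bijective on all stalks, hence invertible.
\end{Ex}

\begin{Cor}[Theorem~\ref{thm main}]
For every scheme $X$ with a finite partition into connected locally closed subsets $X_s$, and every choice of geometric points $\bar s$ of $X_s$, the functor
\[
\ev \colon \Sh\Scons(X_\et) \longrightarrow \Fun\cts\big(\Pi_1^\et(X,S),\Fin\big)
\]
is an equivalence.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{Thm main} to Example~\ref{Ex scheme}.
\end{proof}

\begin{Par}\label{Par variants}
Suppose that we are also given connected pro-\'etale Galois covers $Y_s \to X_s$. Let $\mathscr C' \subseteq \Sh\Scons(X_\et)$ be the full subcategory of sheaves whose pullback to every $Y_s$ is constant. On a connected scheme, every map of finite constant sheaves comes from a map of sets, so $\mathscr C'$ is closed under finite limits and finite colimits. It is thus a Galois category for the restrictions of the $F_{\bar s}$, and Theorem~\ref{Thm main} gives
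\[
\mathscr C' \simeq \Fun\cts\big(\Pi_1(\mathscr C'),\Fin\big).
\]
When the $Y_s$ are the maximal tame covers, this is the tame exodromy correspondence of \cite[2.21]{vDdB24}.
\end{Par}

\end{document}
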